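\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}
\newcommand{\e}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\pt}{\widehat{\otimes}_\pi}
\newcommand{\norm}{|\!|\!|}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\title{A characterization of the isomorphically polyhedral Orlicz sequence spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}
Let $M$ be a non-degenerate Orlicz function. We prove that $h_M$ is isomorphically polyhedral if and only if there is no sequence $t_n\searrow0$ with
\[ \sup_n \frac{M(Kt_n)}{M(t_n)}<\infty,\quad \forall K>1. \]
D. Leung proved the necessity of this condition in 1994. Its sufficiency completes the classification, and shows that the Orlicz space proposed by P. H\'ajek and M. Johanis as a possible non-polyhedral example is isomorphically polyhedral. The result extends to modular spaces over arbitrary index sets. As applications we determine the spaces $h_M$ with analytic norms, and show that polyhedrality of $h_M$ is not a Borel condition on $M$. A second use of the same gluing idea shows that $c_0\pt c_0$ is isomorphically polyhedral.

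\section{Introduction}

In 1994 D. Leung took up the problem of identifying the isomorphically polyhedral Orlicz sequence spaces. He found one sufficient and one necessary condition.

\begin{Thm}[\cite{L}]\label{T:leung}
Let $M$ be a non-degenerate Orlicz function.
\begin{itemize}
\item[(a)] If $\lim_{t\to0}M(Kt)/M(t)=\infty$ for some $K>1$, then $h_M$ is isomorphically polyhedral.
\item[(b)] If there is a sequence $t_n\searrow0$ such that
\begin{equation}\label{E:leung}
\sup_n \frac{M(Kt_n)}{M(t_n)}<\infty,\quad\forall K>1,
\end{equation}
then $h_M$ is not isomorphically polyhedral.
\end{itemize}
\end{Thm}

\noindent
A real Banach space is {\it polyhedral} if the unit ball of each finite dimensional subspace is a polytope. It is {\it isomorphically polyhedral} (i.p.) if it has an equivalent polyhedral norm. Orlicz spaces are defined in Section \ref{S:proof}.

The two parts of Theorem \ref{T:leung} leave a gap. The hypothesis of (a) fails as soon as each $K$ has its own sequence with bounded ratios, whereas (b) needs one sequence for all $K$. In 2008 P. H\'ajek and M. Johanis studied a space in this gap. A function on $X$ {\it depends locally on finitely many coordinates} (is LFC) if each point has a neighborhood on which the value of the function is determined by the values of finitely many elements of $X^*$. A {\it bump} is a non-zero function with bounded support.

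\begin{Thm}[\cite{HJ}]\label{T:hj}
There is an Orlicz sequence space which has a $C^\infty$ LFC bump and does not embed in $C(K)$ for any scattered compact $K$.
\end{Thm}

\noindent
They suggested that this space might not be i.p. Later work gave new proofs of Theorem \ref{T:leung}(a), its extension to uncountable index sets, and further sufficient conditions for polyhedrality \cite{FPST,AFST}. For modular spaces, N. Dew showed that being asymptotic $\ell_\infty$ is sufficient (see \cite{FPST}). To our knowledge the gap has remained open. We close it by proving that Leung's obstruction is the only one.

\begin{Thm}\label{T:main}
Let $M$ be a non-degenerate Orlicz function and $\Gamma$ an infinite set. The following are equivalent.
\begin{itemize}
\item[(1)] $h_M(\Gamma)$ is i.p.
\item[(2)] $h_M(\Gamma)$ has an equivalent polyhedral norm which is LFC away from $0$.
\item[(3)] $h_M(\Gamma)$ has an LFC bump.
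\item[(4)] No sequence $t_n\searrow0$ satisfies (\ref{E:leung}).
\end{itemize}
In particular, the space of Theorem \ref{T:hj} is i.p.
\end{Thm}

\noindent
The new implication is (4)$\Rightarrow$(2). We prove it for all modular (Musielak--Orlicz) sequence spaces, with the following form of Leung's condition.

\begin{Def}
A family $\bM=(M_\gamma)_{\gamma\in\Gamma}$ of non-degenerate Orlicz functions has property (L) if there are distinct $\gamma_n\in\Gamma$ and $t_n>0$ such that
\[ M_{\gamma_n}(t_n)\to0,\qquad \sum_n M_{\gamma_n}(t_n)=\infty,\qquad
\sup_n\frac{M_{\gamma_n}(Kt_n)}{M_{\gamma_n}(t_n)}<\infty,\ \forall K>1. \]
\end{Def}

\begin{Thm}\label{T:modular}
For the modular space $h_\bM(\Gamma)$, each of the statements (1), (2), (3) of Theorem \ref{T:main} is equivalent to the failure of property (L).
\end{Thm}

\noindent
The proof starts from the key lemma of G. Androulakis \cite[Lemma 2.3]{A}, which builds on ideas of V. Fonf. There a norm is split into countably many polyhedral pieces, and the pieces are multiplied by factors decreasing to $1$, so that their supremum is attained. We put this device in a form whose conclusion is of the same type as its hypothesis. It can then be iterated transfinitely. The failure of (L) says that a certain tree is well-founded, and we glue once at each node of that tree.

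Section \ref{S:appl} contains three applications. The first concerns smoothness.

\begin{Cor}\label{C:analytic}
The space $h_M$ has an equivalent real analytic norm if and only if either it is isomorphic to $\ell_{2n}$ for some $n$, or no sequence $t_n\searrow0$ satisfies (\ref{E:leung}).
\end{Cor}

\noindent
The second shows that the quantifier over sequences in Theorem \ref{T:main}(4) cannot be replaced by a limit condition like the one in Theorem \ref{T:leung}(a). For $d\in\{2,3,\dots\}^\N$ let $M_d$ be the function with $M_d(0)=0$ and $M_d(2^{-n})=2^{-(d_1+\dots+d_n)}$ for $n\ge0$, which is affine between these points and on $[1/2,\infty)$.

\begin{Thm}\label{T:complexity}
The set of $d$ for which $h_{M_d}$ is i.p. is complete coanalytic. In particular it is not Borel.
\end{Thm}

\noindent
The third uses the gluing idea in a different setting. The space $c_0\pt c_0$ is known to be $c_0$-saturated \cite{OS,GS}. The question whether it is i.p. is, as far as we know, due to J. Castillo and P. Papini \cite{CP}.

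\begin{Thm}\label{T:tensor}
If $K_1,\dots,K_n$ are countable compact metric spaces, then $C(K_1)\pt\cdots\pt C(K_n)$ is i.p. In particular, $c_0\pt c_0$ is i.p.
\end{Thm}

\section{Locally polyhedral functions}

A {\it boundary} of $X$ is a subset of the dual unit ball on which every $x\in X$ attains its norm. We use two known results on polyhedral spaces.

\begin{Thm}[\cite{F1,F2}]\label{T:fonf}
A separable polyhedral Banach space has a countable boundary. A Banach space with a countable boundary has an equivalent polyhedral norm which is LFC away from $0$.
\end{Thm}

\begin{Thm}[\cite{DFH}]\label{T:dfh}
Let $p$ be an equivalent norm on a separable i.p. space and let $\e>0$. Then there is a polyhedral norm $q$ with $p\le q\le(1+\e)p$.
\end{Thm}

\noindent
For the main result it is more convenient to glue convex functions than norms.

\begin{Def}
A convex function $\psi:X\to\R$ is locally polyhedral if every point has a neighborhood on which $\psi$ is the maximum of finitely many continuous affine functions. A function is approximable if it is a uniform limit on $X$ of locally polyhedral functions.
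\end{Def}

\noindent
The next lemma is our version of \cite[Lemma 2.3]{A}. Allowing an error $\e_k$ on the $k$-th piece is also the principle of \cite{FPST}. What matters here is that both the pieces and the result are approximable.

\begin{Lem}\label{L:glue}
Let $\varphi:X\to\R$ be continuous, let $\varphi_k\le\varphi$ be approximable functions, and let $0<\e_k\to0$. Suppose that for every $x\in X$,
\[ \varphi(x)\le\varphi_k(x)+\e_k\quad\mbox{for infinitely many }k. \]
Then $\varphi$ is approximable.
\end{Lem}

\noindent{\bf Proof}
Fix $\eta>0$. After discarding finitely many indices we have $\e_k\le\eta$ for all $k$. Choose locally polyhedral $\psi_k$ with $|\psi_k-\varphi_k|\le\e_k$ and set
\[ \psi=\sup_k\,(\psi_k+3\e_k). \]
Then $\psi$ is convex, and $\psi_j+3\e_j\le\varphi+4\e_j$ for every $j$. Given $x$, the hypothesis provides $k$ with $\psi_k(x)+3\e_k\ge\varphi(x)+\e_k$. Therefore $\varphi\le\psi\le\varphi+4\eta$.

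By continuity, $\psi_k+3\e_k>\varphi+\e_k/2$ on a neighborhood of $x$. On this neighborhood the indices $j$ with $\e_j<\e_k/8$ do not contribute to the supremum. Only finitely many indices remain, so $\psi$ is locally polyhedral. \qed

\begin{Lem}\label{L:norm}
Let $\varphi$ be approximable, with $\varphi(0)=0$ and $\varphi(x)\to\infty$ as $\|x\|\to\infty$. Then $X$ has an equivalent polyhedral norm which is LFC away from $0$.
\end{Lem}

\noindent{\bf Proof}
Choose a locally polyhedral $\psi_0$ with $|\psi_0-\varphi|\le1/2$, and put $\psi(x)=\max\{\psi_0(x),\psi_0(-x)\}$. Since $\psi(0)<1$, the set $\{\psi\le1\}$ is the unit ball of an equivalent norm $\norm\cdot\norm$, and the unit sphere is $\{\psi=1\}$.

Let $\psi(x)=1$. Near $x$ we can write $\psi=\max_{i\le m}(f_i+c_i)$, where $f_i\in X^*$ and $f_i(x)+c_i=1$ for all $i$. The convex function $\psi-f_i-c_i$ has a local minimum $0$ at $x$, so it is non-negative on $X$. Hence $c_i<1$, and $g_i=f_i/(1-c_i)$ satisfies $g_i\le\norm\cdot\norm$. At every point of the sphere near $x$ some $g_i$ equals $1$. By homogeneity, $\norm\cdot\norm=\max_i g_i$ near $x$. This proves that the norm is LFC away from $0$. The sphere of a finite dimensional subspace is covered by finitely many such neighborhoods, so the norm is polyhedral. \qed

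\section{The proof of the main result}\label{S:proof}

A {\it non-degenerate Orlicz function} is a convex function $M:[0,\infty)\to[0,\infty)$ which vanishes only at $0$. We repeatedly use that $M(t)/t$ is non-decreasing. For a family $\bM=(M_\gamma)_{\gamma\in\Gamma}$ of such functions and $x\in\R^\Gamma$ put
\[ \rho(x)=\sum_\gamma M_\gamma(|x_\gamma|). \]
The space $X=h_\bM(\Gamma)$ consists of all $x$ with $\rho(Kx)<\infty$ for every $K>0$. Its norm is $\|x\|=\inf\{\lambda>0:\rho(x/\lambda)\le1\}$. The function $\rho$ is convex and continuous on $X$. Moreover $\rho(x)\le1$ if and only if $\|x\|\le1$, and $\rho(x)\ge\|x\|$ when $\|x\|>1$. The unit vectors $e_\gamma$ span a dense subspace. If all $M_\gamma$ equal $M$ we write $h_M(\Gamma)$, and $h_M=h_M(\N)$.

\head{Proof of Theorem \ref{T:main}}
Let $M_\gamma=M$ for all $\gamma$. If (L) holds, then $t_n\to0$, and a decreasing subsequence satisfies (\ref{E:leung}). Conversely, if $t_n\searrow0$ satisfies (\ref{E:leung}), we obtain (L) by repeating each $t_n$ at least $1/M(t_n)$ times. So Theorem \ref{T:main} is a special case of Theorem \ref{T:modular}. \qed

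\noindent{\bf Proof of Theorem \ref{T:modular}}
Statement (2) implies (1). It also implies (3), by composing the norm with a continuous function of bounded support which equals $1$ near $0$. We show that (2) holds if (L) fails, and that (1) and (3) fail if (L) holds.

\medskip\noindent\underline{Part 1:} Assume that (L) fails.

\medskip
Let $D=\{2^i:i\in\mathbb{Z}\}$. We call $M_\gamma(u)$ the {\it weight} of the pair $(\gamma,u)\in\Gamma\times D$, and we define
\[ \ell_{\gamma,u}(t)=M_\gamma(u)\max\{t/u-1,\,0\},\qquad t\ge0. \]
This function is convex and non-decreasing, it vanishes on $[0,u]$, and $\ell_{\gamma,u}\le M_\gamma$. For $A\subseteq\Gamma\times D$ set
\[ \varphi_A(x)=\sum_\gamma\ \sup_{u:\,(\gamma,u)\in A}\ell_{\gamma,u}(|x_\gamma|), \]
where an empty supremum is $0$. Then $\varphi_A$ is convex and $0\le\varphi_A\le\rho$, so $\varphi_A$ is continuous.

For $t>0$ and $u\in D\cap(t/4,t/2]$ we have $\ell_{\gamma,u}(t)\ge M_\gamma(t/4)$. Thus $\varphi_{\Gamma\times D}(x)\ge\rho(x/4)$, which tends to $\infty$ with $\|x\|$. By Lemma \ref{L:norm}, it suffices to prove that $\varphi_{\Gamma\times D}$ is approximable.

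For $\delta>0$ let $A^\delta$ be the set of pairs in $A$ of weight greater than $\delta$.

\head{Claim A:} $\varphi_{A^\delta}$ is locally polyhedral.

\medskip
Fix $x\in X$, and choose a finite $F\subseteq\Gamma$ with $M_\gamma(2|x_\gamma|)<\delta$ for $\gamma\notin F$. Let $y$ belong to the open set on which $\rho(2(y-x))<\delta$. By convexity, $M_\gamma(|y_\gamma|)<\delta$ for $\gamma\notin F$. So the terms of $\varphi_{A^\delta}(y)$ with $\gamma\notin F$ vanish. For $\gamma\in F$ the numbers $|y_\gamma|$ are bounded, and the $u$ with $(\gamma,u)\in A^\delta$ are bounded away from $0$. Hence only finitely many $u\in D$ contribute. This proves Claim A.

\medskip
Call $A$ {\it thin} if for some $\delta>0$,
\begin{equation}\label{E:thin}
\sum_\gamma\ \sup\{M_\gamma(u):(\gamma,u)\in A,\ M_\gamma(u)\le\delta\}<\infty.
\end{equation}
Subsets and finite unions of thin sets are thin. For $s=(s_1,\dots,s_k)\in\N^k$ put
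\[ A_s=\{(\gamma,u)\in\Gamma\times D:\ M_\gamma(2^ju)\le s_jM_\gamma(u)\mbox{ for }j=1,\dots,k\}, \]
and let $A_\emptyset=\Gamma\times D$.

\head{Claim B:} For every $\sigma\in\N^\N$ there is $k\ge1$ such that $A_{\sigma|k}$ is thin.

\medskip
Otherwise, for every $k$ the sum (\ref{E:thin}) diverges for $A=A_{\sigma|k}$ and $\delta=1/k$. So we can choose successively finite sets $E_k\subseteq A_{\sigma|k}$, consisting of pairs of weight at most $1/k$ and having total weight at least $1$, in such a way that no $\gamma$ is used twice. Enumerate $E_1,E_2,\dots$ in order as $(\gamma_n,t_n)$. The weights tend to $0$ and have infinite sum. For each $j$ we have $M_{\gamma_n}(2^jt_n)\le\sigma_jM_{\gamma_n}(t_n)$ for all but finitely many $n$. This is (L), a contradiction.

\head{Claim C:} If $A$ is thin, then $\varphi_A$ is approximable.

\medskip
(For the sets $A_s$ in the setting of Theorem \ref{T:main} this is immediate. The terms of (\ref{E:thin}) are then all equal, hence zero, and Claim A applies.)

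Apply Claim B with $\sigma_j=2^{j+1}$. Since $M_\gamma(t)/t$ is non-decreasing, we get $k\ge1$ for which
\[ B=\{(\gamma,u):M_\gamma(2^ku)\le2^{k+1}M_\gamma(u)\}=A_{\sigma|k} \]
is thin. Choose $\delta_0$ so that (\ref{E:thin}) holds for $A\cup B$, and let $a_\gamma$ be the $\gamma$-th term of that sum. The set $\Gamma_0=\{\gamma:a_\gamma>0\}$ is countable. For $\gamma\in\Gamma_0$ let $u_\gamma$ be the largest $u$ such that $(\gamma,u)\in A\cup B$ and $M_\gamma(u)\le\delta_0$. Then $M_\gamma(u_\gamma)=a_\gamma$.

Suppose that $(\gamma,u)\in A$ has weight at most $\delta_0$, and that $M_\gamma(t)\le\delta_0$. We show that for every $m\in\N$,
\begin{equation}\label{E:tail}
\ell_{\gamma,u}(t)\le a_\gamma\,\frac{t}{u_\gamma}\le2^{km+1}a_\gamma+2^{-m}M_\gamma(t).
\end{equation}
The first inequality holds because $u\le u_\gamma$. The second is clear if $t\le2^{km+1}u_\gamma$. For larger $t$, put $v_i=2^{ki+1}u_\gamma$ for $0\le i\le m$. These points lie in $(u_\gamma,t)$, so $(\gamma,v_i)\notin B$ by the maximality of $u_\gamma$. Hence $M_\gamma(v)/v$ at least doubles from $v_i$ to $v_{i+1}$. This gives $M_\gamma(t)/t\ge2^ma_\gamma/u_\gamma$, and (\ref{E:tail}) follows.

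Next, for a fixed $\gamma$, the $\gamma$-th term of $\varphi_{A^\delta}$ converges uniformly to that of $\varphi_A$ as $\delta\to0$. This is trivial if the weights of the pairs $(\gamma,u)\in A$ are bounded away from $0$. If they are not, it follows from the inequality
\[ \ell_{\gamma,u}\le\ell_{\gamma,u'}+M_\gamma(u')\qquad(u\le u'), \]
applied to a pair $(\gamma,u')\in A$ of small weight.

Choose finite sets $F_m$ increasing to $\Gamma_0$ with $2^{km+1}\sum_{\gamma\notin F_m}a_\gamma\le2^{-m}$. Then choose $0<\delta_m\le\delta_0$ so that the terms with $\gamma\in F_m$ contribute at most $2^{-m}$ to $\varphi_A-\varphi_{A^{\delta_m}}$ everywhere on $X$. The terms with $\gamma\notin\Gamma_0$ contribute nothing.

Fix $x\in X$. For large $m$, the set $F_m$ contains the finitely many $\gamma\in\Gamma_0$ with $M_\gamma(|x_\gamma|)>\delta_0$. So (\ref{E:tail}) yields
\[ 0\le\varphi_A(x)-\varphi_{A^{\delta_m}}(x)\le2^{-m}(2+\rho(x))\le1/m \]
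for all large $m$. Claim C now follows from Claim A and Lemma \ref{L:glue}.

\head{Claim D:} Let $s\in\N^k$, $k\ge0$. If $\varphi_{A_{(s,m)}}$ is approximable for every $m\in\N$, then so is $\varphi_{A_s}$.

\medskip
Put $K=2^{k+1}$. If $(\gamma,u)\in A_s\setminus A_{(s,m)}$, then $M_\gamma(u)<M_\gamma(Ku)/m$. For $t>u$ it follows that
\[ \ell_{\gamma,u}(t)\le\frac tu\,M_\gamma(u)\le\frac tu\cdot\frac{M_\gamma(Ku)}{m}\le\frac{M_\gamma(Kt)}{m}. \]
For $t\le u$ the left side is $0$. Summing over $\gamma$ we obtain
\[ 0\le\varphi_{A_s}(x)-\varphi_{A_{(s,m)}}(x)\le\frac{\rho(Kx)}{m},\qquad\forall x\in X. \]
Since $\rho(Kx)<\infty$, the right side is at most $m^{-1/2}$ for all large $m$. Lemma \ref{L:glue} proves Claim D.

\medskip
Suppose now that $\varphi_{A_\emptyset}$ is not approximable. Using Claim D repeatedly, we construct $\sigma\in\N^\N$ such that no $\varphi_{A_{\sigma|k}}$ is approximable. This contradicts Claims B and C. Thus (2) holds.

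\medskip\noindent\underline{Part 2:} Assume that (L) holds.

\medskip
For Orlicz spaces this direction is essentially known \cite{L,HJ}, and we use a greedy argument of the same kind. If (3) holds, a translate of the bump restricts to an LFC bump on the closed span of $(e_{\gamma_n})$. If (1) holds, this span has an LFC bump by Theorem \ref{T:fonf}. It therefore suffices to take $\Gamma=\N$ and $\gamma_n=n$, and to derive a contradiction from the existence of an LFC bump $b$. After a translation and a dilation, $b(0)\ne0$ and $b$ vanishes outside the unit ball.

Write $a_n=M_n(t_n)$ and $C_K=\sup_nM_n(Kt_n)/a_n$. Let $W$ be the set of finitely supported $y$ such that
\[ \rho(Ky)\le2C_K\,\rho(y),\quad\forall K>1. \]

\head{Claim E:} Let $Y$ be a subspace of finite codimension, $N\in\N$ and $\eta>0$. There is $y\in W\cap Y$, supported beyond $N$, with $\eta/2\le\rho(y)\le2\eta$.

\medskip
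Let $r$ be the codimension of $Y$. Choose a finite set $I$ beyond $N$ such that $a_n\le\eta/(2r+2)$ for $n\in I$ and $a:=\sum_{n\in I}a_n\in[\eta,2\eta]$. Let $(\lambda_n)$ be an extreme point of the set
\[ \Big\{\lambda\in[-1,1]^I:\ \sum_{n\in I}\lambda_nt_ne_n\in Y\Big\}. \]
At most $r$ of its coordinates have modulus less than $1$. So $y=\sum_{n\in I}\lambda_nt_ne_n$ satisfies $a/2\le a-\eta/2\le\rho(y)\le a$. Also $\rho(Ky)\le C_Ka\le2C_K\rho(y)$. This proves Claim E.

\medskip
We define finitely supported vectors $x_k$ with $b(x_k)=b(0)$, starting from $x_0=0$. Given $x_k$, call $y\in W$ {\it admissible} if it is supported to the right of the support of $x_k$ and $b(x_k+y)=b(0)$. The vector $0$ is admissible. Let $\theta_k\le1$ be the supremum of $\rho(y)$ over admissible $y$. Choose an admissible $y_k$ with $\rho(y_k)\ge\theta_k/2$, and put $x_{k+1}=x_k+y_k$.

All $x_k$ lie in the unit ball, so $\sum_k\rho(y_k)\le1$. In particular $\theta_k\to0$. For $j>k$ and every $K>1$,
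\[ \rho(K(x_j-x_k))\le2C_K\sum_{i\ge k}\rho(y_i). \]
Hence $(x_k)$ converges in norm to some $x$.

As $b$ is LFC, there are $K>1$ and a subspace $Y$ of finite codimension such that $b(z)=b(z')$ whenever $z-z'\in Y$ and $z,z'$ are within $2/K$ of $x$. Put $\eta=1/(4C_K)$, and let $k$ satisfy $\|x_k-x\|<1/K$. Claim E gives $y\in W\cap Y$, supported to the right of $x_k$, with $\rho(y)\ge\eta/2$ and $\rho(Ky)\le1$. Then $\|y\|\le1/K$, so $y$ is admissible. Thus $\theta_k\ge\eta/2$ for all large $k$, a contradiction. \qed

\section{Applications}\label{S:appl}

\noindent{\bf Proof of Corollary \ref{C:analytic}}
P. H\'ajek and S. Troyanski \cite{HT} proved that $h_M$ has an equivalent analytic norm if and only if it is isomorphic to some $\ell_{2n}$ or is i.p. Combine this with Theorem \ref{T:main}. \qed

\noindent
We turn to the functions $M_d$. The slope of $M_d$ to the right of $2^{-n}$ is $2^n(2^{d_n}-1)M_d(2^{-n})$, and the slope to the left is at most $2^{n+1}M_d(2^{-n})$. Since $d_n\ge2$, $M_d$ is a non-degenerate Orlicz function.

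\head{Proof of Theorem \ref{T:complexity}}
If $t\in(2^{-n-1},2^{-n}]$, then
\[ \frac{M_d(K2^{-n})}{M_d(2^{-n})}\le\frac{M_d(2Kt)}{M_d(t)}. \]
So it is enough to test (\ref{E:leung}) on powers of $2$. By Theorem \ref{T:main}, $h_{M_d}$ fails to be i.p. exactly when
\begin{equation}\label{E:words}
\exists\, n_k\to\infty\quad\forall j\ge0\quad\limsup_k d_{n_k-j}<\infty.
\end{equation}
This condition is analytic.

Let $S$ be the set of finite strictly increasing sequences of integers greater than $1$. As a tree, $S$ is isomorphic to $\N^{<\N}$, so its well-founded subtrees form a complete coanalytic set \cite{K}. List the elements of $S$ as $s^1,s^2,\dots$, each infinitely often. For a tree $T\subseteq S$ let $d(T)$ be the concatenation of the following blocks. The $i$-th block begins with the {\it marker} $i+1$. If $s^i\in T$, the marker is followed by the entries of $s^i$ in reverse order; otherwise the block ends there. The map $T\mapsto d(T)$ is continuous. It remains to show that $d=d(T)$ satisfies (\ref{E:words}) if and only if $T$ has an infinite branch.

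Let $\beta$ be an infinite branch. Choose $i_k\to\infty$ with $s^{i_k}=\beta|k$, and let $n_k$ be the last position of block $i_k$. Then $d_{n_k-j}=\beta_{j+1}$ for $j<k$, which gives (\ref{E:words}).

Conversely, assume (\ref{E:words}), and let $n_k$ lie in block $i_k$. The markers $i_k+1$ tend to infinity, so the distance from $n_k$ back to the marker of its block tends to infinity. Hence $s^{i_k}\in T$ for large $k$, and the lengths of these sequences tend to infinity. Since they are increasing, $s^{i_k}_{j+1}\le d_{n_k-j}$ for each $j$ and all large $k$. So a subsequence of $(s^{i_k})$ converges coordinatewise to an infinite branch of $T$. \qed

\noindent
For an explicit example, let $T$ consist of the sequences in $S$ whose length does not exceed their first entry, together with the empty sequence. This tree is well-founded, so $h_{M_{d(T)}}$ is i.p. Since $T$ has arbitrarily long elements, each occurring in infinitely many blocks, the hypothesis of Theorem \ref{T:leung}(a) fails.

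\medskip
For tensor products we glue norms, as in \cite{A}. The pieces now approach the given norm from above.

\begin{Lem}\label{L:corner}
Let $X$ be a separable Banach space, and let $P_N,Q_N$ $(N\in\N)$ be bounded projections on $X$ with $P_NQ_N=Q_NP_N=0$. Assume that
\begin{itemize}
\item[(a)] $P_Nx\to x$ and $Q_Nx\to0$ for every $x\in X$,
\item[(b)] $\|y+z\|\le\max\{\|y\|,\|z\|\}$ whenever $y\in P_NX$ and $z\in Q_NX$,
\item[(c)] $\ker Q_N$ is i.p. for every $N$.
\end{itemize}
Then $X$ is i.p.
\end{Lem}

\noindent{\bf Proof}
Put $H_N=I-Q_N$ and
\[ p_N(x)=\|H_Nx-\tfrac12P_Nx\|+\tfrac12\|P_Nx\|. \]
Then $p_N(x)=p_N(H_Nx)\ge\|H_Nx\|$, so $p_N$ is an equivalent norm on $\ker Q_N$. By (a), $p_N(x)\to\|x\|$. If $x\ne0$, then $\|Q_Nx\|\le\frac12\|P_Nx\|$ for large $N$. For these $N$, (b) gives
\begin{equation}\label{E:above}
\|x\|\le\|H_Nx-\tfrac12P_Nx\|+\|\tfrac12P_Nx+Q_Nx\|\le p_N(x).
\end{equation}
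By (c) and Theorem \ref{T:dfh} there are polyhedral norms $q_N$ on $\ker Q_N$ with $(1+1/N)p_N\le q_N\le(1+2/N)p_N$. Define
\[ \norm x\norm=\sup_Nq_N(H_Nx). \]
By (\ref{E:above}) and uniform boundedness, this is an equivalent norm on $X$. For $x\ne0$ the numbers $q_N(H_Nx)$ converge to $\|x\|$, and by (\ref{E:above}) they eventually exceed $\|x\|$. So the supremum is attained. Each $q_N$ has a countable boundary $B_N$, by Theorem \ref{T:fonf}. Hence $\{f\circ H_N:N\in\N,\ f\in B_N\}$ is a countable boundary for $\norm\cdot\norm$, and Theorem \ref{T:fonf} shows that $X$ is i.p. \qed

\noindent{\bf Proof of Theorem \ref{T:tensor}}
We use that subspaces and finite direct sums of i.p. spaces are i.p. For a non-empty countable compact $K$, let $r(K)$ be the ordinal $r$ for which the Cantor--Bendixson derivative $K^{(r)}$ is finite and non-empty. We argue by induction on $n$. For fixed $n$ we use induction on $(r(K_1),\dots,r(K_n))$ in the coordinatewise order, which is well-founded.

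If some $K_i$ is finite, the product is a finite direct sum of $(n-1)$-fold products (of copies of $\R$ if $n=1$), and we are done. So let all $K_i$ be infinite.

For $K=K_i$ and $r=r(K)$, put $L_0=K^{(r)}$ and partition $K\setminus L_0$ into compact open sets $L_1,L_2,\dots$. Each $L_j$ has rank less than $r$, and $C(K_i)$ is isomorphic to
\[ X_i=\Big(\bigoplus_{j\ge0}C(L_j)\Big)_{c_0}. \]
Let $P_N^i$ be the projection of $X_i$ onto the summands with $j\le N$. Its range is $C(L)$ for a countable compact $L$ with $r(L)<r(K_i)$. On $X=X_1\pt\cdots\pt X_n$ define the norm one projections
\[ P_N=P_N^1\otimes\cdots\otimes P_N^n,\qquad Q_N=(I-P_N^1)\otimes\cdots\otimes(I-P_N^n). \]
We verify the hypotheses of Lemma \ref{L:corner}. Clearly $P_NQ_N=Q_NP_N=0$. Condition (a) holds on elementary tensors, hence on $X$.

For (b) we use the standard averaging over signs. The unit ball of $P_NX$ is the closed convex hull of the tensors $y=y_1\otimes\cdots\otimes y_n$ with $y_i\in P_N^iX_i$ and $\|y_i\|\le1$. The unit ball of $Q_NX$ is generated in the same way by the tensors $z=z_1\otimes\cdots\otimes z_n$ with $z_i\in(I-P_N^i)X_i$ and $\|z_i\|\le1$. For such $y$ and $z$, the sum $y+z$ is the average of
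\[ (y_1+\epsilon_1z_1)\otimes\cdots\otimes(y_n+\epsilon_nz_n) \]
over all signs with $\epsilon_1\cdots\epsilon_n=1$. Each factor has norm at most $1$, because $X_i$ is a $c_0$-sum. Thus $\|y+z\|\le1$, and (b) follows by convexity and homogeneity.

For (c), expand $I=\bigotimes_i\big(P_N^i+(I-P_N^i)\big)$ into $2^n$ mutually annihilating projections. One of them is $Q_N$, so $\ker Q_N$ is the direct sum of the ranges of the others. Each of these ranges is contained, for some $i$, in the range of $I\otimes\cdots\otimes P_N^i\otimes\cdots\otimes I$. That range is isomorphic to the projective product with $X_i$ replaced by $P_N^iX_i$, which is i.p. by the induction hypothesis.

Lemma \ref{L:corner} now shows that $X$ is i.p. The last assertion follows because $c_0$ is isomorphic to the space of convergent sequences. \qed

\end{document}
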